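\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thmintro}{Theorem}
\newtheorem*{thmnn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exintro}[thmintro]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\HH}{\underline{\mathrm{H}}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
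\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{Rational versus arithmetic cohomology of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the injectivity theorem of Cline, Parshall, Scott and van der Kallen from finite fields to number rings. In any given range of degrees, the cohomology of a split reductive group scheme $G$ with coefficients in an integral representation embeds in the cohomology of the arithmetic group $G(\Oo_F)$, once $F$ contains enough roots of unity. This fails without ramification. We also show that the cohomology of a finite Chevalley group in its defining characteristic embeds, for all coefficient modules at once, in that of an arithmetic group.
\end{abstract}

\maketitle

\section{Introduction}

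Let $G$ be a split reductive group scheme over $\Z$. A representation $M$ of $G$ over a commutative ring $R$ has two kinds of cohomology: the rational cohomology $\HH^*(G;M)$ of the group scheme \cite{Jantzen}, and the cohomology of the abstract group $G(R)$. Evaluation of cochains gives a restriction map
\begin{equation}\label{eqn-res}
\HH^*(G;M)\to \rmH^*(G(R);M)\;.
\end{equation}
Injectivity of this map means that every obstruction which is nonzero for the group scheme can be observed on matrices with entries in $R$. For finite fields, the question was settled by Cline, Parshall, Scott and van der Kallen \cite{CPSvdK}.

\begin{thmnn}
Let $G$ be semisimple, let $M$ be a finite-dimensional representation of $G$ over $\overline{\mathbb{F}}_p$ and let $n\ge0$. If $q$ is a large enough power of $p$, the restriction map $\HH^i(G;M)\to\rmH^i(G(\Fq);M)$ is injective for $i\le n$.
\end{thmnn}

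They also proved that the map becomes bijective for large $q$ after enough Frobenius twists. Their bounds were improved in \cite{BNP}, and the comparison was extended to classical groups of large rank over infinite perfect fields in \cite{DT}.

All these results are confined to positive characteristic, and the corresponding problem over rings of algebraic integers has remained open. It matters in arithmetic geometry, because arithmetic groups act on lattices and on abelian schemes of characteristic zero. For instance, Petrov's liftable varieties with a non-degenerate Hodge--de Rham spectral sequence \cite{Petrov} rest on the nonvanishing of one class in the cohomology of $\SL_p(\Oo_F)$. This class is built from a rational class, and it is detected by adapting \cite{CPSvdK} to a suitably chosen number field $F$. We know of no general result in this direction.

In fact the obvious analogue of the theorem above is false: large residue fields do not suffice. If $F$ has an unramified prime over $p$, the first Friedlander--Suslin class gives a nonzero element in the kernel of \eqref{eqn-res} for $\GL_d(\Oo_F)$, see proposition \ref{pr-unramified}. Our main result says that roots of unity remove all such kernels.

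\begin{thmintro}\label{thm-1}
Let $K$ be a number field, let $M$ be a representation of $G$ on a finitely generated $\Oo_K$-module, and let $n\ge 0$. There is an integer $N\ge1$ such that for every number field $F$ containing $K(\zeta_N)$, the restriction map
\[\HH^i(G;M)\otimes_{\Oo_K}\Oo_F\to \rmH^i(G(\Oo_F);M\otimes_{\Oo_K}\Oo_F)\]
is injective for $i\le n$. If $M$ is torsion-free, it is split injective.
\end{thmintro}

There is no condition on the type or the rank of $G$, nor on the torsion primes. One cannot hope for surjectivity, since arithmetic groups have cohomology with trivial coefficients and $G$ has none in positive degrees.

We obtain theorem \ref{thm-1} from a statement about the ring $\Zc=\bigcup_N\Z[\zeta_N]$ of all cyclotomic integers. Let $B=T\ltimes U$ be a Borel subgroup of $G$, where $T$ is a split maximal torus.

\begin{thmintro}\label{thm-2}
Let $H$ be $G$ or $B$. Let $M$ be a representation of $H$ over $\Zc$ which has finitely many weights and is killed by a positive integer. Then the restriction map $\HH^*(H;M)\to\rmH^*(B(\Zc);M)$ is injective.
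\end{thmintro}

The proof has two independent parts. In section \ref{sec-Borel} we show that the mod $p$ homology of $B(\Zc)$ does not change, apart from an explicit factor, when $\Zc$ is replaced by an absolutely integrally closed local domain containing it. Consequently, a rational class which vanishes on $B(\Zc)$ vanishes on every $U$-torsor over an absolutely integrally closed integral scheme of characteristic zero. In section \ref{sec-torsor} we construct one such torsor on which no nonzero class of small degree vanishes. Its base is obtained from a ring of invariants of $G$, and the construction uses Bhatt's theorem on the Cohen--Macaulayness of absolute integral closures \cite{Bhatt}. The two parts are combined in section \ref{sec-proof}.

\subsection*{Finite versus arithmetic cohomology}
A variant of the first part applies to finite groups of Lie type. Here the finite field is fixed and may be small, and the coefficients need not be algebraic.

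\begin{thmintro}\label{thm-3}
Let $K$ be a number field in which $p$ is inert, with $\Oo_K/p=\Fq$, and let $n\ge0$. There is an integer $s$ such that for all $\Fp[G(\Fq)]$-modules $M$ and all $i\le n$, reduction modulo the prime over $p$ induces an injection
\[\rmH^i(G(\Fq);M)\hookrightarrow \rmH^i(G(\Oo_K[\zeta_{p^s}]);M)\;.\]
\end{thmintro}

\begin{exintro}
Let $d\ge2$. Friedlander and Suslin \cite{FS} constructed nonzero classes $e_r\in\HH^{2p^{r-1}}(\GL_d;\mathfrak{gl}_d^{(r)})$ over $\Fp$. By theorem \ref{thm-1}, each $e_r$ has a nonzero image in the cohomology of $\GL_d(\Z[\zeta_N])$ when $N$ is sufficiently divisible. The image of $e_1$ is zero whenever $p$ does not divide $N$.
\end{exintro}

\subsection*{Relations with other work and open questions}

\subsubsection*{Torus actions and perfect rings}
Using a torus to control the homology of a unipotent group goes back to Quillen \cite{Quillen} and is the method of \cite{CPSvdK}. Over $\Zc$ the torus does not act semisimply, and we replace the count of weights by the vanishing of a cotangent complex. A related consequence of perfectness, the vanishing of the Hochschild homology of a perfect field, is used in \cite{DT}. The idempotent ideal in the proof of theorem \ref{thm-3} plays the same role as in Suslin's work on excision \cite{Suslin}.

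\subsubsection*{Singularities of rings of invariants}
Approximating a classifying space by a free quotient is a standard device \cite{Totaro}. The use of the Steinberg module in proposition \ref{pr-Freg} follows Mathieu's canonical splittings \cite{Mathieu} and Hashimoto's work on $F$-regularity of invariants \cite{Hashimoto}. We prove that proposition for lack of a reference. The passage to mixed characteristic in proposition \ref{pr-pure} is a known deformation argument, see \cite[Lm 3.1 and 3.2]{BDSW}.

\subsubsection*{Effective bounds}
The integers $N$ and $s$ come from a compactness argument, and we do not bound them. It would be interesting to know how much ramification is needed in a given degree, and whether tame ramification is enough.

\section{Recollections of rational cohomology and commutative algebra}

\subsection{Rational cohomology}\label{subsec-rat}
We use \cite{Jantzen} as a general reference. Let $H$ be one of $G$, $B$, $U$. The groups $\HH^*(H;M)$ are computed by the Hochschild complex $M\otimes_\Z\Z[H^\bullet]$. They do not depend on the ring over which $M$ is regarded as a representation, and they commute with flat extension of scalars. On representations over a given ring they form a universal $\delta$-functor, since $M$ embeds in the acyclic representation $M\otimes_\Z\Z[H]$. Hence a morphism from $\HH^*(H;-)$ to another $\delta$-functor is determined by its component of degree zero.

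The roots of $U$ are called positive. We fix a cocharacter $\nu$ of $T$ with $\langle\alpha,\nu\rangle>0$ for every positive root $\alpha$. Kempf's vanishing theorem and the exactness of $T$-invariants give
\begin{equation}\label{eqn-GBU}
\HH^*(G;M)\simeq\HH^*(B;M)\;,\qquad \HH^*(B;M)\simeq\HH^*(U;M)^T
\end{equation}
for representations of $G$ and of $B$ respectively.

The groups $\HH^*(B;M)$ are also computed by the complex $\mathcal{C}^*(M)$ of $B$-equivariant morphisms $(B/T)^{*+1}\to M$. One has $\mathcal{C}^i(M)\simeq(M\otimes_\Z\Z[U^i])^T$. This complex commutes with arbitrary extension of scalars. Its terms are finitely generated when $M$ is, because the weight spaces of $\Z[U^i]$ have finite rank.

\subsection{Pure morphisms}\label{subsec-pure}
A morphism of rings $R\to R'$ is \emph{pure} if $L\to L\otimes_RR'$ is injective for all $R$-modules $L$. This can be checked at the maximal ideals of $R$. If $R\to R'$ is pure and $L^*$ is a complex of $R$-modules, then $\rmH^*(L^*)\to\rmH^*(L^*\otimes_RR')$ is injective: apply the definition to the cokernels of the differentials.

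The \emph{absolute integral closure} $R^+$ of a domain $R$ is its integral closure in an algebraic closure of its fraction field. We call $R$ absolutely integrally closed if $R=R^+$. We shall use the following results.
\begin{enumerate}
\item[(A)] Let $R$ be a domain of finite type over a perfect field of characteristic $p$, and let $c\ne0$ be such that $R[1/c]$ is regular. Assume that there is an additive map $\psi:R\to R$ with $\psi(a^pf)=a\psi(f)$ and $\psi(c)=1$. Then $R$ is strongly $F$-regular \cite[Thm 3.3]{HH}. This property passes to localizations and to subrings which are direct summands. It implies that $R$ is Cohen--Macaulay and that $R\to R^+$ is pure \cite{HH,HH2}.
\item[(B)] If $(R,\m)$ is a Gorenstein local ring of dimension $d$ and $R'$ is an $R$-algebra such that $\rmH^d_\m(R)\to\rmH^d_\m(R')$ is injective, then $R\to R'$ is pure. Indeed $\rmH^d_\m(R)$ is the injective hull of the residue field, on which purity can be tested \cite[\S6]{HR}.
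\item[(C)] If $R$ is an excellent domain, then $R^+/p$ is a Cohen--Macaulay module over $R/p$ \cite[Thm 1.1]{Bhatt}.
\end{enumerate}

\subsection{The cotangent complex}\label{subsec-cot}
Morphisms of simplicial commutative rings whose cotangent complex $\LL$ vanishes are stable under composition and derived base change. We need two further facts.
\begin{enumerate}
\item[(D)] A flat morphism of $\Fp$-algebras whose relative Frobenius is bijective has $\LL=0$ \cite[Lm 6.5.13]{GR}. By the transitivity triangle over $\Fp$, every morphism between perfect $\Fp$-algebras has $\LL=0$.
\item[(E)] A morphism of simplicial commutative rings which is bijective on $\pi_0$ and has $\LL=0$ is a weak equivalence \cite[\S25.3.6]{Lurie}.
\end{enumerate}

\section{Homology of Borel subgroups over cyclotomic rings}\label{sec-Borel}

Throughout this section $p$ is a prime, and $S$ is an absolutely integrally closed local domain which contains $\Zc$ and has residue characteristic $p$. We write $\overline{D}=D/p$ for any ring $D$, and unadorned tensor products are taken over $\Fp$.

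Let $\Lambda$ be the quotient of $T(\Zc)$ by its torsion subgroup. The inclusion $\Zc\subset S$ and the projection $B(\Zc)\to\Lambda$ define a group morphism
\[j:B(\Zc)\to B(S)\times\Lambda\;.\]
For a character $\lambda$ of $T$, we let $\overline{S}_{-\lambda}$ denote $\overline{S}$, with $B(S)$ acting by multiplication by $\lambda^{-1}$ and $\Lambda$ acting trivially. The goal of the section is the following result.

\begin{thm}\label{thm-Borel}
For all characters $\lambda$, the morphism $j$ induces an isomorphism
\[\rmH_*(B(\Zc);\overline{S}_{-\lambda})\xrightarrow{\simeq}\rmH_*(B(S)\times\Lambda;\overline{S}_{-\lambda})\;.\]
\end{thm}

\subsection{Reduction to tensor powers}
Let a group $\Gamma$ act on a group $P$. Assume that $P$ has a finite filtration $P=P_0\supset P_1\supset\dots\supset P_l=1$ by $\Gamma$-stable normal subgroups, such that each $P_{h-1}/P_h$ is torsion-free and central in $P/P_h$. We set
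\[V_h=(P_{h-1}/P_h)\otimes_\Z\Fp\;,\qquad V=\bigoplus_hV_h\;.\]
Let $\Gamma'$, $P'$, $V'$ be data of the same kind. Suppose we are given a morphism $\Gamma\to\Gamma'$, a compatible filtered morphism $P\to P'$, and an $\Fp[\Gamma']$-module $L$.

\begin{lm}\label{lm-reduction}
If $\rmH_*(\Gamma;V^{\otimes d}\otimes L)\to\rmH_*(\Gamma';V'^{\otimes d}\otimes L)$ is an isomorphism for all $d\ge0$, then so is $\rmH_*(\Gamma\ltimes P;L)\to\rmH_*(\Gamma'\ltimes P';L)$.
\end{lm}
\begin{proof}
In this proof, a polynomial functor is an endofunctor of $\Fp$-vector spaces which preserves filtered colimits and has finite degree in the sense of Eilenberg and Mac Lane \cite{EML}. We prove by induction on $h$ that
\begin{equation}\label{eqn-step}
\rmH_*(\Gamma\ltimes P/P_h;\Phi(V)\otimes L)\to\rmH_*(\Gamma'\ltimes P'/P'_h;\Phi(V')\otimes L)
\end{equation}
is an isomorphism for all polynomial functors $\Phi$. The lemma is the case where $h=l$ and $\Phi$ is constant.

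Let $h=0$, and let $c_*(\Phi)$ be the homology of the cone of the map of bar complexes which induces \eqref{eqn-step}. It vanishes in negative degrees, and short exact sequences of functors give long exact sequences. We show that $c_*(\Phi)=0$ by induction on the degree $d$ of $\Phi$. For $d=0$ this is the hypothesis.

For $d>0$, the $d$-th cross effect of $\Phi$ is additive in each variable. As we work over the prime field, it has the form $(W_1,\dots,W_d)\mapsto W_1\otimes\dots\otimes W_d\otimes Q$ for some vector space $Q$. The sum map therefore gives a natural exact sequence
\[0\to\Phi'(W)\to W^{\otimes d}\otimes Q\to\Phi(W)\to\Phi''(W)\to0\]
with $\deg\Phi'\le d$ and $\deg\Phi''<d$. Now $c_*$ vanishes on the second term by hypothesis and on $\Phi''$ by induction, so $c_i(\Phi)\simeq c_{i-1}(\Phi')$. By induction on $i$, $c_i$ vanishes on all functors of degree at most $d$.

Let $h>0$. The mod $p$ homology of the torsion-free abelian group $P_{h-1}/P_h$ is the exterior algebra on $V_h$ \cite[V.6.4]{Brown}. So the source of \eqref{eqn-step} is the abutment of a Hochschild--Serre spectral sequence with
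\[E^2_{a,b}=\rmH_a\big(\Gamma\ltimes P/P_{h-1};{\textstyle\bigwedge^b}(V_h)\otimes\Phi(V)\otimes L\big)\;,\]
and similarly for the target. The module $\bigwedge^b(V_h)\otimes\Phi(V)$ is a natural direct summand of $(\bigwedge^b\otimes\Phi)(V)$. Hence the second pages are isomorphic by the induction hypothesis.
\end{proof}

\subsection{A computation in degree zero}\label{subsec-zero}
Let $D$ denote either $\Zc$ or $S$, and let $\phi$ be the Frobenius endomorphism of $\overline{D}$. It is surjective; for $D=\Zc$ this holds because $\Zc$ is generated by roots of unity. For $b\ge0$ we set $\varpi_b=(1-\zeta_{p^{b+1}})^{p-1}$. Then $\varpi_b^{p^b}$ is $p$ times a unit of $\Zc$. Since $D$ is normal, $\phi^b$ induces an isomorphism
\begin{equation}\label{eqn-Frob}
D/\varpi_b\xrightarrow{\simeq}\overline{D}\;.
\end{equation}
Thus for every integer $a\ge-b$ there is a ring morphism $\phi^a:\overline{D}\to S/\varpi_b$, which sends $y^{p^b}$ to $y^{p^{a+b}}$.

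Fix positive roots $\alpha_1,\dots,\alpha_d$, with $d\ge0$ and repetitions allowed. We consider the ring $R_D=\overline{D}{}^{\otimes d}\otimes\overline{S}$ and the morphism
\[\chi:T(D)\to R_D^\times\;,\qquad \chi(t)=\alpha_1(t)\otimes\dots\otimes\alpha_d(t)\otimes\lambda(t)^{-1}\;.\]
Let $W_D$ be the quotient of $R_D$ by the ideal generated by all the $\chi(t)-1$.

\begin{pr}\label{pr-zero}
The natural map $W_\Zc\to W_S$ is an isomorphism.
\end{pr}
\begin{proof}
Set $n_i=\langle\alpha_i,\nu\rangle>0$ and $m=\langle\lambda,\nu\rangle$. Let $\mathcal{A}$ be the set of all $\ba\in\Z^d$ such that $\sum p^{a_i}\alpha_i=\lambda$. This set is finite. Indeed, in a solution of $\sum n_ip^{a_i}=m$ the largest term lies between $m/d$ and $m$, and one argues by induction on $d$, allowing $m$ to be any rational number.

For $\ba\in\mathcal{A}$ we set $b(\ba)=\max(0,-a_1,\dots,-a_d)$. The ring morphism $x_1\otimes\dots\otimes x_d\otimes s\mapsto\phi^{a_1}(x_1)\cdots\phi^{a_d}(x_d)s$ sends every $\chi(t)$ to $1$, so it induces $\psi_\ba:W_D\to S/\varpi_{b(\ba)}$. These morphisms are compatible with $W_\Zc\to W_S$. It thus suffices to show, for both values of $D$, that they define an isomorphism
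\[W_D\xrightarrow{\simeq}\prod_{\ba\in\mathcal{A}}S/\varpi_{b(\ba)}\;.\]
Let $\tau_i:\overline{D}\to W_D$ and $\iota:\overline{S}\to W_D$ be given by the tensor factors. Taking $t=\nu(u)$ yields the relations
\begin{equation}\label{eqn-rel}
\prod_i\tau_i(u)^{n_i}=\iota(u)^m\qquad\text{for all $u\in D^\times$.}
\end{equation}

\emph{Step 1: roots of unity of order prime to $p$.} Let $\mu'\subset\Zc^\times$ be the group of these roots of unity. Its endomorphism ring $E=\prod_{p'\ne p}\Z_{p'}$ contains $\Z[1/p]$. Let $\kappa$ be a residue field of $W_D$. The morphisms $\iota$ and $\tau_i$ embed $\mu'$ in $\kappa^\times$, all with the same image. We identify $\mu'$ with this image through $\iota$. Then $\tau_i(c)=c^{s_i}$ for some $s_i\in E^\times$.

If $c\in\mu'$ and $c\ne1$, the order of $c\zeta_p$ is not a prime power, so $1-c\zeta_p$ is a unit of $\Zc$. Moreover $\zeta_p$ maps to $1$ in $\kappa$. Put $k=|m|+1$. By \eqref{eqn-rel}, the identity
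\begin{equation}\label{eqn-group-ring}
(1-X)^{k}\prod_i(1-X^{s_i})^{n_i}=(1-X)^{m+k}
\end{equation}
holds in $\kappa$ for $X=c\ne1$. It also holds for $X=1$. By linear independence of the characters of $\mu'$, it holds in the group algebra $\Fp[E]$, whose basis we write $(X^s)_{s\in E}$.

In $\Fp[E/\Z s_i]$ the left-hand side vanishes, so $1-X$ is nilpotent there. Hence $p^r=hs_i$ for some integers $r\ge0$ and $h$. The integer $h$ is a unit of $E$, so it is a power of $p$ up to sign, and $s_i=\pm p^{a_i}$ with $a_i\in\Z$. Now \eqref{eqn-group-ring} is an identity between Laurent polynomials in a root of $X$. Comparing the lowest exponents shows that all the signs are positive. Finally, the relations $\chi(t)=1$ for the points $t$ of $T$ with coordinates in $\mu'$ give $\sum p^{a_i}\alpha_i=\lambda$.

Thus $\Spec W_D$ is the disjoint union of finitely many closed subsets indexed by $\ba\in\mathcal{A}$, defined by the equations
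\begin{equation}\label{eqn-prime-to-p}
\tau_i(c)=\iota(c^{p^{a_i}})\qquad\text{for all $i$ and all $c\in\mu'$.}
\end{equation}
Accordingly $W_D=\prod_\ba W_\ba$, and $\psi_\ba$ factors through $W_\ba$. In $W_\ba$, the quotient of the two sides of \eqref{eqn-prime-to-p} is unipotent and has order prime to $p$. So \eqref{eqn-prime-to-p} holds in the ring $W_\ba$ itself.

\emph{Step 2: the remaining generators.} We fix $\ba$, set $b=b(\ba)$ and work in $W_\ba$. If $d=0$ then $\lambda=0$ and $W_\ba=\overline{S}$, so we assume $d>0$. Then $m=\sum n_ip^{a_i}>0$. Let $\mathcal{X}$ be the group of $p$-power roots of unity if $D=\Zc$, and let $\mathcal{X}=S$ if $D=S$. The $p$-th power map sends $\mathcal{X}$ onto itself, and $\mathcal{X}\cup\mu'$ generates $D$.

Let $x\in\mathcal{X}$. Then $c-x$ is a unit of $D$ for infinitely many $c\in\mu'$. For $D=\Zc$ it is enough that the order of $c$ has two distinct prime factors, and for $D=S$ there is at most one exception. By \eqref{eqn-rel} and \eqref{eqn-prime-to-p}, the polynomial
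\[\prod_i\big(Y^{p^{a_i+b}}-\tau_i(x)\big)^{n_i}-\big(Y^{p^b}-\iota(x)\big)^m\in W_\ba[Y]\]
vanishes at $\iota(c)$ for infinitely many $c\in\mu'$. The differences of distinct elements of $\mu'$ are units of $S$, so this polynomial is zero.

Fix $i$ and $y\in\mathcal{X}$. Taking $x=y^{p^{a_i+b}}$ and $Y=\tau_i(y)$, we obtain
\[\big(\tau_i(y)^{p^b}-\iota(y)^{p^{a_i+b}}\big)^m=0\;.\]
Choose $r$ with $p^r\ge m$. Then the ring morphisms $\tau_i\circ\phi^b$ and $\iota\circ\phi^{a_i+b}$ agree on $y^{p^r}$. Since $r$ does not depend on $y$, they agree on all of $\mathcal{X}$. They agree on $\mu'$ by \eqref{eqn-prime-to-p}, hence
\[\tau_i\circ\phi^b=\iota\circ\phi^{a_i+b}\quad\text{on $\overline{D}$.}\]
As $\phi$ is surjective, this shows that $\iota:\overline{S}\to W_\ba$ is surjective. It also shows that $\iota(\varpi_b)=0$. This is clear if $b=0$; otherwise we choose $i$ with $a_i=-b$ and evaluate at $\varpi_b$. So $\iota$ induces a surjection $S/\varpi_b\to W_\ba$, of which $\psi_\ba$ is a left inverse. Both maps are therefore isomorphisms.
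\end{proof}

\subsection{Proof of theorem \ref{thm-Borel}}
We apply lemma \ref{lm-reduction} to $\Gamma=T(\Zc)$, $\Gamma'=T(S)\times\Lambda$ and $L=\overline{S}_{-\lambda}$, with $P=U(\Zc)$ and $P'=U(S)$ filtered by the height of the roots. The modules $V^{\otimes d}\otimes L$ and $V'^{\otimes d}\otimes L$ are the direct sums, over all sequences $(\alpha_1,\dots,\alpha_d)$ of positive roots, of the rings $R_\Zc$ and $R_S$, on which the groups act through $\chi$. So we must prove that $\rmH_*(\Gamma;R_\Zc)\to\rmH_*(\Gamma';R_S)$ is an isomorphism.

This map is induced on homotopy groups by the composite morphism of simplicial commutative rings
\begin{equation}\label{eqn-simplicial}
R_\Zc\Lotimes_{\Fp[\Gamma]}\Fp\to R_S\Lotimes_{\Fp[\Gamma]}\Fp\to R_S\Lotimes_{\Fp[\Gamma']}\Fp\;.
\end{equation}
On $\pi_0$ the composite is the isomorphism of proposition \ref{pr-zero}. By (E), it remains to check that both arrows have $\LL=0$.

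The first arrow is a composite of $d$ derived base changes of $\overline{\Zc}\to\overline{S}$. The ring $\Zc$ is a Pr\"ufer domain, so its torsion-free modules are flat. Hence $\overline{S}$ is flat over $\overline{\Zc}$. By \eqref{eqn-Frob}, the relative Frobenius is the isomorphism $S/\varpi_1\to\overline{S}$. So (D) applies.

The morphism $\Gamma\to\Gamma'$ is injective, and its cokernel $Q$ is the quotient of $T(S)$ by the torsion subgroup of $T(\Zc)$. Since $S^\times$ is divisible and all its torsion lies in $\Zc$, the group $Q$ is uniquely divisible. We have $\Fp[\Gamma']\Lotimes_{\Fp[\Gamma]}\Fp=\Fp[Q]$, so the second arrow of \eqref{eqn-simplicial} is a derived base change of the augmentation $\Fp[Q]\to\Fp$. This is a morphism of perfect rings, and (D) applies again.\qed

\section{An auxiliary torsor}\label{sec-torsor}

The purpose of this section is to construct a $U$-torsor which detects rational cohomology in low degrees, and still does so over the absolute integral closure of its base. The group $U$ does not change when $G$ is replaced by the simply connected cover of its derived subgroup. So throughout this section $G$ is semisimple and simply connected.

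\subsection{A ring of invariants}\label{subsec-inv}
Let $A=\Z[G]^U$, where $U$ acts by right translations. It is the direct sum, over the dominant weights $\lambda$, of the dual Weyl modules
\[A_\lambda=\{f\;:\;f(gtu)=\lambda(t)f(g)\}=\rmH^0(G/B,\mathcal{L}_\lambda)\;,\]
and $A_0=\Z$. For $\ell\ge2$ we set
\[C=(A^{\otimes\ell})^G=\Z[G^\ell]^{G\times U^\ell}\;.\]
The rings $A$ and $C$ are finitely generated \cite{FvdK}. Tensor products of dual Weyl modules have good filtrations \cite{Mathieu}, hence no higher cohomology. It follows that the formation of $A$ and $C$ commutes with arbitrary extension of scalars \cite[II.4 and II.B]{Jantzen}. In particular $C\otimes_\Z D$ is a domain whenever $D$ is one.

Let $\rho$ be half the sum of the positive roots, and let $\dot w_0\in G(\Z)$ represent the longest element of the Weyl group. Let $v$ be a generator of the highest weight space in the Weyl module of highest weight $\rho$. This module has an invariant bilinear form with $\langle v,\dot w_0v\rangle=1$, and we set
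\[\Delta(g,h)=\langle gv,hv\rangle\;,\qquad \Delta\in(A_\rho\otimes A_\rho)^G\;.\]
Since $\rho$ is regular, the Bruhat decomposition shows that $\Delta(g,h)$ is invertible exactly when $g^{-1}h$ lies in the big cell $U\dot w_0TU\simeq U\times T\times U$. We record three consequences.

First, the map $(g,t,u,u')\mapsto(gu,g\dot w_0tu')$ identifies $G\times T\times U^2$ with the locus where $\Delta$ is invertible. So there is a $G$-equivariant isomorphism
\begin{equation}\label{eqn-chart}
(A\otimes A)[1/\Delta]\simeq\Z[G\times T]\;.
\end{equation}

Second, $G/U$ is covered by the images of the Weyl translates of the big cell. These are affine, and each of them is the nonvanishing locus of a function $\Delta(\dot w,-)$. So $G/U$ is an open subscheme of $\Spec A$.

Third, let $\Delta_{i,j}\in C$ denote $\Delta$ applied to the variables $g_i$ and $g_j$, and let
\[c=\Delta_{1,2}\Delta_{2,3}\cdots\Delta_{\ell-1,\ell}\;.\]
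Where $c$ is invertible we can write $g_i^{-1}g_{i+1}=u_i\dot w_0t_iu_i'$. The $t_i$ and the products $u_i'u_{i+1}$ are then coordinates on the quotient by $G\times U^\ell$, so that
\begin{equation}\label{eqn-smooth}
C[1/c]\simeq\Z[T^{\ell-1}\times U^{\ell-2}]\;.
\end{equation}

\subsection{The fibres in positive characteristic}

\begin{pr}\label{pr-Freg}
For every finite field $\mathbb{F}$, the ring $C\otimes_\Z\mathbb{F}$ is Gorenstein and strongly $F$-regular.
\end{pr}
\begin{proof}
Both properties descend from the algebraic closure $k$ of $\mathbb{F}$. So we extend scalars to $k$, without changing the notation.

The canonical bundle of $G/B$ is $\mathcal{L}_{-2\rho}$. Hence the trace of Frobenius gives maps $A_{p\lambda+2(p-1)\rho}\to A_\lambda$. Extending them by zero on the other summands, we get an additive $G(k)$-equivariant map $\mathrm{tr}:A\to A$ with $\mathrm{tr}(a^pf)=a\,\mathrm{tr}(f)$. On the Steinberg module $\mathrm{St}=A_{(p-1)\rho}$, the formula $\beta(x,y)=\mathrm{tr}(xy)^p$ defines a nondegenerate invariant symmetric bilinear form \cite[\S2.3]{BK}. The module $\mathrm{St}$ is simple over the Frobenius kernel $G_1$ \cite[II.3.18]{Jantzen}, so every $G_1$-invariant bilinear form on it is a multiple of $\beta$.

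For $f\in C$, consider the bilinear map
\[\theta_f:\mathrm{St}\times\mathrm{St}\to A^{\otimes\ell}\;,\qquad
\theta_f(x,y)=\mathrm{tr}^{\otimes\ell}\big((x\otimes1\otimes\dots\otimes1\otimes y)f\big)^p\;.\]
It is equivariant under $G(k)$, hence under the group scheme $G$. Its values are $p$-th powers, on which $G_1$ acts trivially. Therefore $\theta_f(x,y)=\beta(x,y)\psi(f)^p$ for a unique $\psi(f)\in A^{\otimes\ell}$, and $\psi(f)$ is $G$-invariant. The resulting map $\psi:C\to C$ is additive and satisfies $\psi(a^pf)=a\psi(f)$.

The element $\Delta^{p-1}$ is a nonzero invariant of $\mathrm{St}\otimes\mathrm{St}$. So it equals $\gamma\sum_jz_j\otimes z_j^\vee$, where $\gamma\in k^\times$ and $(z_j)$, $(z_j^\vee)$ are dual bases for $\beta$. We obtain
\begin{align*}
\theta_{c^{p-1}}(x,y)&=\gamma^{\ell-1}\sum_{j_1,\dots,j_{\ell-1}}\beta(x,z_{j_1})\beta(z_{j_1}^\vee,z_{j_2})\cdots\beta(z_{j_{\ell-1}}^\vee,y)\\
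&=\gamma^{\ell-1}\beta(x,y)\;.
\end{align*}
Thus $\psi(c^{p-1})\in k^\times$, and a scalar multiple of $f\mapsto\psi(c^{p-2}f)$ sends $c$ to $1$. By \eqref{eqn-smooth} and (A), the ring $C$ is strongly $F$-regular, hence Cohen--Macaulay.

Since $G$ is simply connected, the ring $k[G^\ell]$ is factorial and its units are the constants. The group $G\times U^\ell$ is connected and has no nontrivial character, so it fixes every prime factor of a nonzero invariant. Hence $C$ is factorial. A factorial Cohen--Macaulay algebra of finite type over a field is Gorenstein by Murthy's theorem \cite[\S3.3]{BH}.
\end{proof}

\subsection{Purity in mixed characteristic}
The domain $C_\Zc=C\otimes_\Z\Zc$ is integral over $C$, and we regard it as a subring of $C^+$.

\begin{pr}\label{pr-pure}
The morphism $C_\Zc\to C^+$ is pure.
\end{pr}
\begin{proof}
Put $C_N=C\otimes_\Z\Z[\zeta_N]$. For a $C_\Zc$-module $L$, the module $L\otimes_{C_\Zc}C^+$ is the filtered colimit of the modules $L\otimes_{C_N}C^+$. So it suffices to prove that $R\to R^+$ is pure, where $(R,\m)$ is the localization of some $C_N$ at a maximal ideal.

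The residue field of $R$ is finite, say of characteristic $p$. Let $\pi$ be a uniformizer of $\Z[\zeta_N]$ at the prime below $\m$, and let $d=\dim R$. By proposition \ref{pr-Freg}, $R/\pi$ is a Gorenstein strongly $F$-regular domain. In particular $R$ is Gorenstein.

By (C) we have $\rmH^{d-2}_\m(R^+/p)=0$, so $p$ acts injectively on $\rmH^{d-1}_\m(R^+)$. Every element of this module is killed by a power of $p$, so the module is zero. Also $\rmH^{d-1}_\m(R)=0$. Hence the map
\begin{equation}\label{eqn-local}
\rmH^d_\m(R)\to\rmH^d_\m(R^+)
\end{equation}
identifies, on the submodules killed by $\pi$, with $\rmH^{d-1}_\m(R/\pi)\to\rmH^{d-1}_\m(R^+/\pi)$.

The choice of a prime of $R^+$ over $\pi R$ gives a factorization $R/\pi\to R^+/\pi\to(R/\pi)^+$. The composite is pure by (A), so the first arrow is pure and induces an injection on local cohomology. Thus the kernel of \eqref{eqn-local} has no nonzero element killed by $\pi$, and it is therefore zero. We conclude by (B).
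\end{proof}

\subsection{Construction of the torsor}\label{subsec-torsor}
Fix $n\ge0$, and take $r=n+2$ and $\ell=2r+1$. For $1\le j\le r$, let $Y_j\subset\Spec A^{\otimes2r}$ be the locus where $\Delta_{2j-1,2j}$ is invertible, and let $Y=\bigcup_jY_j$. By \eqref{eqn-chart} we have $Y_j\simeq G\times Z_j$, where $Z_j$ is affine and $G$ acts on the first factor only. So $Y\times\Spec A$ is a $G$-torsor over the open subscheme of $\Spec C$ where some $\Delta_{2j-1,2j}$ is invertible.

Let $X\subset\Spec C$ be the image of the $G$-stable open subscheme $Y\times G/U$. It is open. The morphism $Y=Y\times\{U\}\to X$ is a $U$-torsor, since on $Y_j$ it is the map
\[G\times Z_j\to G/U\times Z_j\;,\qquad (g,z)\mapsto(g^{-1}U,z)\;.\]
We choose a finite cover of $X$ by principal affine open subsets $X_a$ of $\Spec C$. As $U$ is an iterated extension of additive groups, the torsor is trivial over each $X_a$. It is thus given by a cocycle $u_{ab}\in U(X_a\cap X_b)$.

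Let $X^+$ be the preimage of $X$ in $\Spec C^+$, with the Zariski topology, and let $\Ss$ be its structure sheaf. If $\F$ is an abelian sheaf on $X^+$ with an action of the sheaf of groups $U(\Ss)$, we denote by $\F^u$ the sheaf obtained by regluing $\F$ along the $u_{ab}$. The functor $\F\mapsto\F^u$ is exact, and invariant sections of $\F$ give sections of $\F^u$.

For a representation $M$ of $U$ over $\Zc$ we set $M_\Ss=M\otimes_\Zc\Ss$. The stalks of $\Ss$ are torsion-free, hence flat, over $\Zc$. So $M_\Ss$ is exact in $M$, and we obtain a morphism of $\delta$-functors
\begin{equation}\label{eqn-detect}
\HH^i(U;M)\to\rmH^i(X^+,M_\Ss^u)\;.
\end{equation}

\begin{thm}\label{thm-detect}
For all representations $M$ of $U$ over $\Zc$, the map \eqref{eqn-detect} is injective for $i\le n$.
\end{thm}
\begin{proof}
Let $\M$ be the quasi-coherent sheaf on $X$ obtained by regluing $M\otimes_\Z\Oo_X$ along the $u_{ab}$. The map \eqref{eqn-detect} factors as
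\[\HH^i(U;M)\to\rmH^i(X,\M)\to\rmH^i(X^+,M_\Ss^u)\;.\]
The \v{C}ech complex of $\M$ for the cover $(X_a)$ is a complex of $C_\Zc$-modules, and that of $M^u_\Ss$ is obtained from it by extending scalars to $C^+$. So the second arrow is injective by proposition \ref{pr-pure}.

Let $\check C$ be the \v{C}ech complex of $\Oo_Y$ for a finite cover of $Y$ by $U$-stable affine open subsets. The hypercohomology $\HH^*(U;\check C\otimes_\Z M)$ does not depend on this cover. For the preimages of the $X_a$ the terms of the complex are $U$-acyclic, and the hypercohomology is $\rmH^*(X,\M)$. The first arrow is induced by the unit $\Z\to\check C$.

Now use the cover $(Y_j)$. The augmented complex $A^{\otimes2r}\to\check C$ is the $r$-th tensor power of the two-term complex $A^{\otimes2}\to A^{\otimes2}[1/\Delta]$. This last map is injective, and it stays so modulo every prime, so its cokernel is flat over $\Z$. Hence the augmented complex tensored with $M$ has cohomology only in its last term, which is $\check C^{r-1}\otimes_\Z M$. It follows that
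\[\HH^i(U;A^{\otimes2r}\otimes_\Z M)\simeq\rmH^i(X,\M)\qquad\text{for $i\le r-2=n$.}\]
Since $\Z=A_0^{\otimes2r}$ is a direct summand of the representation $A^{\otimes2r}$, the first arrow is injective in these degrees.
\end{proof}

\section{The injectivity theorems}\label{sec-proof}

We return to an arbitrary split reductive group $G$.

\subsection{Proof of theorem \ref{thm-2}}
By \eqref{eqn-GBU} it suffices to treat $H=B$. Fix $n$, and take $X^+$ and $\Ss$ as in section \ref{subsec-torsor}. If $\G$ is a sheaf of groups on $X^+$ and $\F$ is a sheaf of $\Z[\G]$-modules, we set
\[\bH^*(\G;\F)=\Ext^*_{\Z[\G]}(\Z,\F)\;.\]
These are the derived functors of invariant global sections. We use the sheaf $\G=B(\Ss)\times\Lambda$, the constant sheaf $\Hc$ with value $B(\Zc)$, and the morphism $j:\Hc\to\G$ defined as in section \ref{sec-Borel}.

For every representation $M$ of $B$ over $\Zc$ there is a diagram
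\[
\begin{tikzcd}
\rmH^*(B(\Zc);M)\ar{d}&\HH^*(B;M)\ar{l}\ar{d}\ar{r}&\HH^*(U;M)\ar{d}{\eqref{eqn-detect}}\\
\bH^*(\Hc;M_\Ss)&\bH^*(\G;M_\Ss)\ar{l}[swap]{j^*}\ar{r}&\rmH^*(X^+,M_\Ss^u)\;.
\end{tikzcd}
\]
The top arrows are restriction maps. The left arrow is induced by the constant sheaf functor and by $M\to M_\Ss$. The middle arrow is the morphism of $\delta$-functors which sends an invariant $x\in M$ to $x\otimes1$. The bottom right arrow comes from the exact functor $\F\mapsto\F^u$. All the arrows are morphisms of $\delta$-functors of $M$. Both squares commute in degree zero, hence in all degrees by section \ref{subsec-rat}.

Assume that $M$ has finitely many weights and is killed by a positive integer. Then $j^*$ is an isomorphism by lemma \ref{lm-sheaf} below. So a class in $\HH^i(B;M)$ which vanishes on $B(\Zc)$ vanishes in $\rmH^i(X^+,M_\Ss^u)$. If $i\le n$, it is zero by theorem \ref{thm-detect} and \eqref{eqn-GBU}. As $n$ is arbitrary, this proves theorem \ref{thm-2}.\qed

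\begin{lm}\label{lm-sheaf}
If $M$ has finitely many weights and is killed by a positive integer, then $j^*:\bH^*(\G;M_\Ss)\to\bH^*(\Hc;M_\Ss)$ is an isomorphism.
\end{lm}
\begin{proof}
The representation $M$ has a finite filtration each of whose quotients is killed by a prime, has a single weight, and has a trivial action of $U$. By the five lemma we may assume that $M$ is such a quotient, with prime $p$ and weight $\lambda$.

Then $M_\Ss$ is a module over $\overline{\Ss}=\Ss/p$, and $\G$ acts on it through the morphism of sheaves of rings $\Z[\G]\to\overline{\Ss}$ defined by $\lambda$. The derived adjunction between extension and restriction of scalars gives
\[\bH^*(\G;M_\Ss)\simeq\Ext^*_{\overline{\Ss}}\big(\overline{\Ss}\Lotimes_{\Z[\G]}\Z,M_\Ss\big)\;,\]
and likewise for $\Hc$. So it suffices to show that
\[\overline{\Ss}\Lotimes_{\Z[\Hc]}\Z\to\overline{\Ss}\Lotimes_{\Z[\G]}\Z\]
is a quasi-isomorphism, which we check on stalks. A stalk $S$ of $\Ss$ is an absolutely integrally closed local domain containing $\Zc$. If $p$ is invertible in $S$, both sides vanish. Otherwise the map induced on homology is the isomorphism of theorem \ref{thm-Borel}.
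\end{proof}

\subsection{Proof of theorem \ref{thm-1}}
Here tensor products are taken over $\Oo_K$, and number fields are subfields of a fixed algebraic closure of $\mathbb{Q}$. We begin with finite coefficients.

\begin{pr}\label{pr-finite}
Let $M$ be a representation of $G$ on a finite $\Oo_K$-module, and let $n\ge0$. There is an integer $N$ such that for all $\Oo_K[\zeta_N]$-algebras $R$ and all $i\le n$, the map $\HH^i(G;M\otimes R)\to\rmH^i(B(\Z[\zeta_N]);M\otimes R)$ is injective.
\end{pr}
\begin{proof}
If $N$ works in a given degree then so do its multiples, so we may treat one degree $i$ at a time. Degree zero is clear. Assume that no $N$ works in some degree $i>0$, and put $\Gamma_s=B(\Z[\zeta_{s!}])$. For each $s\ge1$ there are then an $\Oo_K[\zeta_{s!}]$-algebra $R_s$ and a cocycle $z_s\in\mathcal{C}^i(M)\otimes R_s$ which is not a coboundary, but whose restriction to $\Gamma_s$ is the coboundary of a cochain $b_s$.

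The ring $R=\prod_sR_s/\bigoplus_sR_s$ is an algebra over $\Oo_K$ and over $\Zc$. For every finitely generated $\Oo_K$-module $L$ we have
\[L\otimes R=\prod_s(L\otimes R_s)\Big/\bigoplus_s(L\otimes R_s)\;.\]
Applying this to the terms of $\mathcal{C}^*(M)$, we see that $z=(z_s)$ is a cocycle of $\mathcal{C}^*(M\otimes R)$ and is not a coboundary. A tuple of elements of $B(\Zc)$ lies in $\Gamma_s$ for all large $s$. So $(b_s)$ defines a cochain of $B(\Zc)$ with values in $M\otimes R$, whose coboundary is the restriction of $z$. This contradicts theorem \ref{thm-2}.
\end{proof}

Now let $M$ be as in theorem \ref{thm-1}. In degree zero the map is an inclusion of invariants. It splits if $M$ is torsion-free, because $M/M^G$ is then torsion-free. So we consider the degrees $1\le i\le n$.

The groups $\HH^i(G;M)$ are finitely generated by section \ref{subsec-rat}. They are torsion since $G$ is linearly reductive over $K$, so they are finite. Let $h>0$ be an integer which kills all of them, let $t>0$ kill the torsion of $M$, and put $m=ht$. Multiplication by $h$ is an isomorphism $tM\to mM$. Its composite with the inclusion $mM\subset M$ is $h$ times the inclusion $tM\subset M$, so it induces zero on $\HH^i(G;-)$. Hence the map
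\[\HH^i(G;M)\to\HH^i(G;M/m)\]
is injective, and it stays so after the flat extension $\Oo_K\to\Oo_F$. We take for $N$ the integer given by proposition \ref{pr-finite} for $M/m$. The case $R=\Oo_F$ of that proposition then gives the injectivity in theorem \ref{thm-1}.

Assume finally that $M$ is torsion-free, and write $f:L\to L'$ for the map of theorem \ref{thm-1} in degree $i$. Let $\mathfrak{a}$ be an ideal of $\Oo_F$ containing $m$. By the universal coefficient theorem and proposition \ref{pr-finite}, the composite
\[L/\mathfrak{a}L\to\HH^i(G;M\otimes\Oo_F/\mathfrak{a})\to\rmH^i(G(\Oo_F);M\otimes\Oo_F/\mathfrak{a})\]
is injective. It factors through $L'/\mathfrak{a}L'$, so $f$ is injective modulo $\mathfrak{a}$. Every finitely generated $\Oo_F/m$-module is a direct sum of cyclic modules. So $L\to L'/mL'$ is a pure monomorphism of $\Oo_F/m$-modules. Finite modules are pure-injective, hence this map has a retraction, and so has $f$.\qed

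\subsection{The need for ramification}

\begin{pr}\label{pr-unramified}
Let $G=\GL_d$ with $d\ge2$, and let $M=\mathfrak{gl}_d^{(1)}$ be the Frobenius twist of the adjoint representation over $\Fp$. If the number field $F$ has an unramified prime $\p$ over $p$, then the map $\HH^2(G;M\otimes_\Z\Oo_F)\to\rmH^2(G(\Oo_F);M\otimes_\Z\Oo_F)$ is not injective.
\end{pr}
\begin{proof}
Up to a scalar, the nonzero class $e_1\in\HH^2(G;M)$ is the class of the extension of $\GL_d$ by $M$ given by $R\mapsto\GL_d(W_2(R))$, where $W_2$ denotes Witt vectors of length two \cite[\S1]{FS}. Let $k=\Oo_F/\p$. Since $\p$ is unramified, $M\otimes_\Z k$ is a direct summand of $M\otimes_\Z\Oo_F$, and $W_2(k)=\Oo_F/\p^2$. So the restriction of the nonzero class $e_1\otimes1\in\HH^2(G;M\otimes_\Z k)$ is the obstruction to lifting $\GL_d(\Oo_F)\to\GL_d(k)$ to $\GL_d(\Oo_F/\p^2)$. Reduction modulo $\p^2$ is such a lift.
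\end{proof}

\section{Finite versus arithmetic cohomology}

This section is devoted to the proof of theorem \ref{thm-3}. Unadorned tensor products are again over $\Fp$. We set
\[D=\bigcup_s\Z[\zeta_{p^s}]\;,\qquad \p=\ker(D\to\Fp)\;,\qquad \Gamma=\ker(D^\times\to\mathbb{F}_p^\times)\;,\qquad I=\p/p\p\;.\]
The ideal $\p$ is the increasing union of the principal ideals $(1-\zeta_{p^s})$. So it is flat over $D$, and $\p^2=\p$.

\subsection{A vanishing lemma}

\begin{lm}\label{lm-vanish}
Let $d\ge1$ and let $n_1,\dots,n_d$ be positive integers. If $u\in\Gamma$ acts on $I^{\otimes d}$ by multiplication by $\chi(u)=u^{n_1}\otimes\dots\otimes u^{n_d}$, then $\rmH_*(\Gamma;I^{\otimes d})=0$.
\end{lm}
\begin{proof}
The module $I^{\otimes d}$ is flat over $R=(D/p)^{\otimes d}$, so
\[\rmH_*(\Gamma;I^{\otimes d})\simeq I^{\otimes d}\otimes_R\rmH_*(\Gamma;R)\;.\]
Since $\Gamma$ is abelian, $\rmH_*(\Gamma;R)$ is a module over the quotient $W$ of $R$ by all the $\chi(u)-1$. Let $\tau_i:D\to W$ be given by the tensor factors. As $\p I=I$, it is enough to show that $\tau_1(\p)=0$, that is, that $\tau_1(\eta)=1$ for every $p$-power root of unity $\eta$.

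For a positive integer $a\equiv1\pmod p$, put $[a](y)=1+y+\dots+y^{a-1}$. Let $J$ be the ideal of $\Fp[y_1^{\pm1},\dots,y_d^{\pm1}]$ generated by the elements $\prod_i[a](y_i)^{n_i}-1$ for all such $a$. Every zero of $J$ over $\overline{\mathbb{F}}_p$ has $y_1=1$. Otherwise we could take $a$ divisible by the order of $y_1$, and then $[a](y_1)=0$. By the Nullstellensatz, $J$ contains $y_1^{p^b}-1$ for some $b$.

If $\eta\ne1$ is a $p$-power root of unity, the cyclotomic units $[a](\eta)$ lie in $\Gamma$. So $J$ vanishes at $(\tau_1(\eta),\dots,\tau_d(\eta))$, and $\tau_1(\eta^{p^b})=1$. Since $b$ does not depend on $\eta$, the result follows.
\end{proof}

\subsection{Proof of theorem \ref{thm-3}}
As $p$ is unramified in $K$, the union $\Oo_\infty$ of the rings $\Oo_s=\Oo_K[\zeta_{p^s}]$ is $\Oo_K\otimes_\Z D$. Let $\Gamma$ act on $U(\Oo_\infty)$ through the cocharacter $\nu$. The induced action on the quotient $U(\Fq)$ is trivial.

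Let $P$ be the kernel of $U(\Oo_\infty)\to U(\Fq)$, filtered by the height of the roots. The associated module $V$ of lemma \ref{lm-reduction} is a direct sum of copies of $I$, on each of which $u\in\Gamma$ acts by a positive power of $u$. By lemma \ref{lm-vanish}, we can apply lemma \ref{lm-reduction} with $\Gamma'=\Gamma$, $P'=1$ and $L=\Fp$. Thus $\Gamma\ltimes P\to\Gamma$ is an isomorphism on mod $p$ homology.

Comparing the Hochschild--Serre spectral sequences with quotient $U(\Fq)$, we get for every $\Fp[G(\Fq)]$-module $M$ an isomorphism
\[\rmH^*(\Gamma\times U(\Fq);M)\xrightarrow{\simeq}\rmH^*(\Gamma\ltimes U(\Oo_\infty);M)\;.\]
The left-hand side has $\rmH^*(U(\Fq);M)$ as a retract. Moreover $\rmH^*(G(\Fq);M)$ embeds in $\rmH^*(U(\Fq);M)$, because $U(\Fq)$ is a Sylow $p$-subgroup. The morphism $\Gamma\ltimes U(\Oo_\infty)\to G(\Fq)$ factors through $G(\Oo_\infty)$. Hence the map
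\begin{equation}\label{eqn-infinite}
\rmH^*(G(\Fq);M)\to\rmH^*(G(\Oo_\infty);M)
\end{equation}
is injective.

It remains to descend to a finite level, and we may again treat one degree $i$ at a time. Suppose that for every $s$ there are a module $M_s$ and a nonzero class $x_s\in\rmH^i(G(\Fq);M_s)$ which vanishes on $G(\Oo_s)$. Let $M=\prod_sM_s/\bigoplus_sM_s$. Since $G(\Fq)$ is finite, the $x_s$ define a nonzero class in $\rmH^i(G(\Fq);M)$. As in the proof of proposition \ref{pr-finite}, the trivializing cochains on the groups $G(\Oo_s)$ assemble into a trivializing cochain on $G(\Oo_\infty)$. This contradicts the injectivity of \eqref{eqn-infinite}.\qed

\end{document}
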